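\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Univ}{Univ}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Universal graphs everywhere]{Universal graphs in all infinite cardinals in a model where $GCH$ fails everywhere}
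\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show, relative to a supercompact cardinal, that there is a model of $ZFC$ in which $2^\lambda=\lambda^{++}$ for every infinite cardinal $\lambda$ and there is a universal graph of every infinite cardinality.
\end{abstract}

\maketitle

\section{Introduction}

A graph of size $\mu$ is \emph{universal} if every graph of size $\mu$ is isomorphic to one of its induced subgraphs. The classical theory of saturated and special models provides such a graph whenever $2^{<\mu}=\mu$, so under $GCH$ there is one in every infinite cardinality. Many papers have examined how far this hypothesis is needed. Shelah \cite{Sh} showed that for $\lambda=\lambda^{<\lambda}$ there can be a universal graph of size $\lambda^+<2^\lambda$; see also Mekler \cite{Mek}. For singular strong limit $\lambda$, small universal \emph{families} of graphs on $\lambda^+$ were obtained in \cite{DzSh, CDMMS, CDM, Dav}, and Po\'or and Shelah \cite{PS} obtained a single universal graph when $\lambda$ is a singularized supercompact cardinal. Each of these results concerns one cardinal $\lambda$. On the negative side the global problem has been studied: answering a question of Friedman and Thompson \cite{FT}, Golshani \cite{Gol} announced a model with no universal graph in any uncountable regular cardinal. The global problem on the positive side is the following. Does the existence of universal graphs in all infinite cardinalities imply even one instance of $GCH$?

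We show that it does not.

\begin{theorem}\label{main}
Assume $GCH$ and let $\kappa$ be $\kappa^{+6}$-supercompact. Then there is a generic extension in which $\kappa$ is inaccessible and $V_\kappa$ satisfies:

$(a)$ $2^\lambda=\lambda^{++}$ for every infinite cardinal $\lambda$,

$(b)$ there is a universal graph in every infinite cardinality,

$(c)$ for every finite relational language $L$ there is a universal $L$-structure in every infinite cardinality.
\end{theorem}

\begin{remark}
The theorem covers the successors of all singular cardinals, including the small ones, which \cite{PS} leaves for later work. Large cardinals are necessary, because $(a)$ contradicts the singular cardinal hypothesis. We have not tried to optimize the assumption.
\end{remark}

The model is obtained by a reverse Easton preparation, followed by a Radin forcing \cite{Rad} with interleaved posets controlled by guiding generics. This scheme goes back to Foreman and Woodin \cite{FW} and Cummings \cite{Cu92}. The constraint functions in two variables are those of Merimovich \cite{Mer}.

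The main difficulty is that the forcing which adds a universal graph on $\lambda^+$ needs $\lambda^{<\lambda}=\lambda$, and in our model this fails at every successor cardinal. Moreover the forcings used at the neighbouring cardinals add new graphs on $\lambda^+$. Our way around this resembles a construction of Friedman and Golshani \cite{FG}. They separate the collapsing part of the interleaved forcing from the part which raises the power function, and so find a model of $GCH$ that already has the final cardinals. We make a similar separation in each interval of the Radin club. The resulting submodels are the places where the forcings for universality are defined. They also contain saturated colorings, through which the unwanted new graphs can be embedded into old ones (Lemmas \ref{sat} and \ref{local}).

Three further ingredients are needed. The first is a variant of the forcing of \cite{Sh}. We give a full proof in Section 3, since we need more colors and a specific form of the conditions. The second is a construction of guiding generics, in Section 5. There we prescribe the values at $\kappa$ of the images of Cohen functions, a device due to Woodin that is also used in \cite{GS}. The third is a preservation theorem for Radin forcing, in Section 8. The reduction of graphs in a Prikry-type extension to colored graphs in the ground model is due to Po\'or and Shelah \cite{PS}. They require measures in which any $\kappa^+$ sets have a large pseudo-intersection. We avoid this requirement by diagonalizing separately at each vertex.

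\section{Universal colorings}

We write $p\le q$ when $p$ is stronger than $q$. A poset is $\lambda$-closed if descending sequences of length $<\lambda$ have lower bounds, and $\lambda$-distributive if fewer than $\lambda$ dense open sets have dense intersection. A \emph{nice name} for an ordinal below $\theta$ is a maximal antichain together with a function from it to $\theta$. For standard facts on Easton iterations and on lifting embeddings see \cite{Cu10}.

\begin{lemma}[Easton]
Let $\mu$ be regular and uncountable, let $\bP$ be $\mu$-c.c.\ and let $\bQ$ be $\mu$-closed. Then $\bP$ is $\mu$-c.c.\ in $V^{\bQ}$, and every sequence of ordinals of length $<\mu$ in $V^{\bP\times\bQ}$ lies in $V^{\bP}$.
\end{lemma}

\begin{definition}
Let $\mu$ be regular and uncountable. A \emph{coloring} of $\mu$ is a function on the nonempty finite subsets of $\mu$. An \emph{embedding} of a coloring $c$ into a coloring $T$ is a strictly increasing $f:\mu\to\mu$ with $T(f[u])=c(u)$ for all $u$. The statement $\Univ(\mu,\theta)$ says that some coloring of $\mu$ with values in $\theta$ embeds every coloring of $\mu$ with values in $\theta$. We write $\Univ(\mu)$ for $\Univ(\mu,\mu)$.
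\end{definition}

\begin{lemma}\label{struct}
$\Univ(\mu)$ implies $\Univ(\mu,\omega)$. The latter implies that there are a universal graph of size $\mu$ and, for each finite relational $L$, a universal $L$-structure of size $\mu$.
\end{lemma}

\begin{proof}
For the first statement replace the infinite colors by $0$. Given an $L$-structure on $\mu$, color $u$ by the isomorphism type of the ordered substructure on $u$. There are countably many types. If $T$ is universal for such colorings, let a relation hold of a tuple with range $u$ iff $T(u)$ is a type of size $|u|$ which says so. This defines a universal $L$-structure. For graphs use the colors of pairs only.
\end{proof}

\begin{lemma}\label{small}
Assume $\Univ(\mu)$. If $\bP$ is $\nu$-c.c., $\nu\le\mu$, $|\bP|\le\mu$ and $\mu^{<\nu}=\mu$, then $\bP$ forces $\Univ(\mu)$.
\end{lemma}

\begin{proof}
There are $\mu$ nice names for ordinals below $\mu$. Let $T$ be universal for colorings whose values are such names. Every coloring in the extension is obtained by evaluating the values of such a coloring. So it embeds into the evaluation of $T$.
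\end{proof}

\begin{lemma}\label{sat}
Let $W\subseteq W'$ be models of $ZFC$, with $\mu$ regular in $W'$ and $W\models\mu^{<\mu}=\mu$. Suppose that:

$(a)$ $W$ and $W'$ have the same sequences of ordinals of length $<\mu$,

$(b)$ every set of ordinals of size $\mu$ in $W'$ is covered by a set of size $\mu$ in $W$.

\noindent Let $\bP\in W$ be $\mu$-c.c.\ in $W'$ and let $G$ be $\bP$-generic over $W'$. If $\Univ(\mu)$ holds in $W[G]$, then it holds in $W'[G]$.
\end{lemma}

\begin{proof}
It suffices to embed a given $c\in W'[G]$ into a coloring from $W[G]$. In $W'$ choose nice names $\tau_u$ for the values $c(u)$. By $(a)$ each $\tau_u$ is in $W$. By $(b)$ they all belong to a set $S\in W$ of nice names which has size $\mu$ in $W$.

Since $\mu^{<\mu}=\mu$ in $W$, there is a saturated coloring $T\in W$ with values in $S$. This means that for all $X\in[\mu]^{<\mu}$ and $\varphi:[X]^{<\omega}\to S$ there are unboundedly many $y$ with $T(v\cup\{y\})=\varphi(v)$ for every $v\in[X]^{<\omega}$. By $(a)$, $T$ is still saturated in $W'$. So in $W'$ we can recursively define an increasing $f$ with $T(f[u])=\tau_u$ for all $u$. Then $f$ embeds $c$ into the coloring $v\mapsto T(v)^G$, which belongs to $W[G]$.
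\end{proof}

\section{Definition of the forcing notion $\bQ(\lambda)$}

\begin{theorem}\label{Q}
Suppose that $\lambda$ is regular, $\lambda^{<\lambda}=\lambda$ and $2^{\lambda^+}=\lambda^{++}$. There is a $\lambda$-directed closed, $\lambda^+$-c.c.\ forcing notion $\bQ(\lambda)$ of size $\lambda^{++}$ which forces $2^\lambda=\lambda^{++}$ and $\Univ(\lambda^+)$.
\end{theorem}

Let $\mu=\lambda^+$. Fix unbounded sets $I_\xi\subseteq\mu$, for $\xi<\mu^+$, with pairwise bounded intersections. The forcing adds a coloring $T$, embeddings $f_\xi$ into $T$, and Cohen functions $e_\xi:\lambda\to\lambda$.

We define posets $\bQ_\gamma$ for $\gamma\le\mu^+$ by recursion, and prove along the way that they are $\mu$-c.c. Once $\bQ_\xi$ is defined, we choose the following data:
\begin{itemize}
\item a $\bQ_\xi$-name $\dot c_\xi$ for a coloring of $\mu$ with values in $\mu$. It is given by maximal antichains $\cD^\xi_u$, where $s\in\cD^\xi_u$ forces $\dot c_\xi(u)=\val^\xi_u(s)$;
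\item for each $\beta<\mu$, a $\xi$-suitable model $N^\xi_\beta$ containing $\beta$ and $\langle\cD^\xi_u,\val^\xi_u\rangle_u$;
\item for each $\beta<\mu$, a block $B^\xi_\beta\subseteq I_\xi$ of size $\lambda$, lying above $N^\xi_\beta\cap\mu$ and above all $B^\xi_\alpha$ with $\alpha<\beta$.
\end{itemize}
Here $N$ is \emph{$\gamma$-suitable} if $N\prec H(\chi)$ for a fixed large $\chi$, $|N|=\lambda\subseteq N$, ${}^{<\lambda}N\subseteq N$, and $N$ contains $\gamma$, $\langle I_\xi\rangle_\xi$ and the sequence of all antichains, value functions and blocks chosen at stages below $\gamma$. Members of $N$ of size $\le\lambda$ are subsets of $N$. In particular $N\cap\mu$ is an ordinal, and
\begin{equation}\label{bound}
\beta<\min B^\xi_\beta,\qquad \val^\xi_u(s)<\min B^\xi_{\max u}.
\end{equation}

\begin{definition}
An \emph{atom} is a formal statement of one of these forms:
\begin{enumerate}
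\item $T(u)=\eta$, where $u\subseteq\mu$ is finite and nonempty and $\eta\le\max u$,
\item $f_\xi(\alpha)=x$, where $x\in B^\xi_\alpha$,
\item $x\notin\ran f_\xi$, where $x<\mu$,
\item $e_\xi(i)=k$, where $i,k<\lambda$.
\end{enumerate}
The last three have \emph{coordinate} $\xi$. A \emph{precondition} is a set $p$ of fewer than $\lambda$ atoms, no two of which contradict each other. It determines partial functions $T^p$ and $f^p_\xi$.

A \emph{task} of $p$ is a pair $(\xi,u)$ with $u$ a nonempty finite subset of $\dom f^p_\xi$. Its \emph{target} is $f^p_\xi[u]$ and its \emph{height} is the maximum of the target. The task is \emph{done} if there is $s\in\cD^\xi_u$ with $s\subseteq p$ and $T^p(f^p_\xi[u])=\val^\xi_u(s)$.

$\bQ_\gamma$ consists of the preconditions whose coordinates are below $\gamma$ and whose tasks are all done, ordered by reverse inclusion. We let $\bQ(\lambda)=\bQ_{\mu^+}$.
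\end{definition}

The union of a directed set of fewer than $\lambda$ conditions is a condition. For $p\in\bQ_\gamma$ and $\xi<\gamma$, let $p\rest\xi$ be obtained by deleting the atoms with coordinate $\ge\xi$. Then $p\rest\xi\in\bQ_\xi$, and $p\cup q\in\bQ_\gamma$ whenever $q\le p\rest\xi$ in $\bQ_\xi$. So $\bQ_\xi$ is a complete subforcing of $\bQ_\gamma$.

Call a task of a precondition $p$ \emph{free} if its target is not in $\dom T^p$ and is not the target of another task of $p$. Call $p$ \emph{admissible} if each of its tasks is done or free. The \emph{field} of $p$ is the set $\bigcup\dom T^p\cup\bigcup_\xi\ran f^p_\xi$. We say that $p$ is \emph{sealed} if, whenever $f^p_\xi\ne\emptyset$ and $x$ is in the field, either $x\in\ran f^p_\xi$ or the atom $x\notin\ran f_\xi$ is in $p$. Any precondition can be sealed by adding atoms of the third kind, and this does not affect its tasks.

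\begin{claim}\label{merge}
Let $N$ be $\gamma$-suitable and $\delta=N\cap\mu$. Let $p$ be admissible and sealed, with all tasks of height $<\delta$ done. Put $p_N=(p\cap N)\rest\gamma$. Then $p_N\in\bQ_\gamma\cap N$. If $q\in\bQ_\gamma\cap N$ extends $p_N$, then $p\cup q$ is admissible, and those of its tasks which are not tasks of $p$ have coordinate below $\gamma$.
\end{claim}

\begin{proof}
We have $p_N\in N$ by closure. A task $(\zeta,v)$ of $p_N$ has height $<\delta$, so it is done in $p$ by some $s\in\cD^\zeta_v$. Since $\cD^\zeta_v\subseteq N$, we have $s\subseteq p_N$, and the task is done in $p_N$.

For $\zeta\in N\cap\gamma$ and $x\in B^\zeta_\alpha$ we have $\alpha<\delta$ iff $x<\delta$. Also $T^p(u)<\delta$ whenever $u\in\dom T^p$ and $u\subseteq\delta$. Hence an atom of $p$ contradicting an atom of $q$ would belong to $p_N\subseteq q$. So $p\cup q$ is a precondition.

Let $(\zeta,v)$ be a task of $p\cup q$ which is a task of neither $p$ nor $q$. Then $\zeta\in N\cap\gamma$, and $v$ contains some $\alpha\in\dom f^q_\zeta\setminus\dom f^p_\zeta$ and some $\beta\in\dom f^p_\zeta\setminus\delta$. Let $y=f^q_\zeta(\alpha)$ and $z=f^p_\zeta(\beta)\ge\delta$. Since $p$ is sealed, $y$ is not in the field of $p$. The target contains $y$ and $z$, so it is in neither $\dom T^p$ nor $\dom T^q$.

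Suppose that another task has the same target. Its coordinate $\zeta'$ differs from $\zeta$, and $y\in\ran f^q_{\zeta'}$, so $\zeta'\in N$. Then $z\in I_\zeta\cap I_{\zeta'}\subseteq\delta$, a contradiction. Thus $(\zeta,v)$ is free.

Finally, a task of $p$ which is not done has height $\ge\delta$, and its target is contained in the field of $p$. So this target is not in $\dom T^q$, and it is not the target of a task of $q$ or of one of the tasks just considered. Hence the task remains free.
\end{proof}

\begin{claim}\label{complete}
Every admissible precondition with coordinates below $\gamma$ extends to a member of $\bQ_\gamma$.
\end{claim}

\begin{proof}
We build an increasing sequence of admissible preconditions, taking unions at limit steps. Suppose that we have reached $p$ and that not all of its tasks are done. Seal $p$, and choose a task $(\xi,u)$ of least height among those not done.

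Let $N=N^\xi_{\max u}$. The height of $(\xi,u)$ is at least $N\cap\mu$, so Claim \ref{merge} applies, with $\xi$ in place of $\gamma$. By elementarity there is $q\in\bQ_\xi\cap N$ extending $p_N$ and some $s\in\cD^\xi_u$. The task $(\xi,u)$ is free in $p\cup q$. Add the statement $T(f^p_\xi[u])=\val^\xi_u(s)$, which is an atom by \eqref{bound}. The result is admissible, and $(\xi,u)$ is now done.

Call the tasks created at this step the children of $(\xi,u)$. There are fewer than $\lambda$ of them, and their coordinates are smaller than $\xi$. So the tasks which ever appear form a forest with fewer than $\lambda$ roots, fewer than $\lambda$ children at each node, and no infinite branch. This forest has size $<\lambda$, by K\"onig's lemma if $\lambda=\omega$ and by regularity otherwise. Different steps treat different nodes, so the construction stops after fewer than $\lambda$ steps.
\end{proof}

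\begin{claim}
$\bQ_\gamma$ is $\mu$-c.c.
\end{claim}

\begin{proof}
Let $\mathcal A$ be a maximal antichain and let $N$ be $\gamma$-suitable with $\mathcal A\in N$. Given $a\in\mathcal A$, let $p\le a$ be sealed. Choose $q\in\bQ_\gamma\cap N$ extending $p_N$ and some $a'\in\mathcal A\cap N$. By the two previous claims $p$ and $q$ are compatible, so $a=a'$. Thus $\mathcal A\subseteq N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Q}]
We have $|\bQ_\xi|\le\mu$ for $\xi<\mu^+$, and $2^\mu=\mu^+$. By the chain condition, the usual bookkeeping ensures that every coloring of $\mu$ with values in $\mu$ in the extension is named by some $\dot c_\xi$. Clearly the generic $T$ is total. The functions $e_\xi$ and a count of names give $2^\lambda=\mu^+$.

It remains to see that $f_\xi$ is total, as it then embeds $c_\xi$ into $T$. Suppose $\alpha\notin\dom f^p_\xi$. Extend $p\rest\xi$ to some $q\in\bQ_\xi$ which includes a member of $\cD^\xi_u$ for every nonempty finite $u\subseteq\dom f^p_\xi\cup\{\alpha\}$. Choose $x\in B^\xi_\alpha$ not mentioned in $p\cup q$, and add the atom $f_\xi(\alpha)=x$. The new tasks have distinct targets, all containing $x$. By \eqref{bound} we may add the atoms about $T$ which make them done.
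\end{proof}

\begin{lemma}\label{prod}
Suppose that $\alpha=\alpha^{<\alpha}$ is regular and $GCH$ holds from $\alpha$ on. For $i\le n$, where $n<\omega$, let $\bQ^i$ have the properties of $\bQ(\alpha^{+i})$ listed in Theorem \ref{Q}. Then $\prod_{i\le n}\bQ^i$ is $\alpha^{+n+1}$-c.c.\ and preserves cardinals. It forces $2^{\alpha^{+i}}=\alpha^{+i+2}$ and $\Univ(\alpha^{+i+1})$ for all $i\le n$.
\end{lemma}

\begin{proof}
Let $\lambda=\alpha^{+i}$. The product $\bQ^{>i}$ is $\lambda^+$-closed. By Easton's lemma and induction, $\bQ^{\le i}$ is $\lambda^+$-c.c. This gives the preservation of cardinals, and $2^\lambda=\lambda^{++}$ follows by counting names.

After forcing with $\bQ^i$ we have $\Univ(\lambda^+)$ and $(\lambda^+)^{<\lambda}=\lambda^+$, while $\bQ^{<i}$ is $\lambda$-c.c.\ and has size $\le\lambda^+$. By Lemma \ref{small}, $\bQ^{\le i}$ forces $\Univ(\lambda^+)$. Now apply Lemma \ref{sat}, with $W'$ the extension by $\bQ^{>i}$. Clause $(b)$ holds because $\bQ^{i+1}$ is $\lambda^{++}$-c.c.\ and $\bQ^{>i+1}$ is $\lambda^{++}$-closed.
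\end{proof}

\section{The preparation and the interleaved forcing notions}

Let $V^*$ be the ground model of Theorem \ref{main} and let $\theta=\kappa^{+6}$. Let $j:V^*\to M^*$ be the ultrapower by a normal fine measure on $P_\kappa(\theta)$. Let $\cM$ consist of $\omega$ and the Mahlo cardinals $\le\kappa$ of $V^*$.

The preparation is the Easton support iteration of length $\kappa+1$ which is trivial outside $\cM$, and which at stage $\alpha\in\cM$ forces with
\[
\bS_\alpha=\prod_{i\le4}\bQ(\alpha^{+i}),
\]
computed in the extension by the earlier stages. At stage $\kappa$ we use the poset which the $j$-image of the first $\kappa$ stages uses at $\kappa$. This is legitimate, as $M^*$ is closed under $\theta$-sequences and $|\bS_\kappa|=\theta$.

Let $G$ be generic, let $G_\alpha$ be its part below stage $\alpha$, and set $V=V^*[G]$. For uncountable $\alpha\in\cM$, the iteration below $\alpha$ is $\alpha$-c.c.\ and has size $\le\alpha$. So in $V^*[G_\alpha]$ the cardinal $\alpha$ is inaccessible and $GCH$ holds from $\alpha$ on. The stages above $\alpha$ are closed up to the next member of $\cM$. Hence in $V$ the uncountable members of $\cM$ are inaccessible, and $2^\alpha=\alpha^{++}$ and $2^{\alpha^{++}}=\alpha^{+4}$ for all $\alpha\in\cM$.

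\begin{definition}
Let $\alpha<\beta<\kappa$ be in $\cM$, and let $\mathbb C=\Col(\alpha^{+6},{<}\beta)$ as computed in $V^*[G_\alpha]$. For $\mathbb C$-generic $K$, let
\[
\bQ^5=\bQ(\alpha^{+5})^{V^*[G_\alpha][K]},\qquad \bQ^6=\bQ(\alpha^{+6})^{V^*[G_\beta][K]}.
\]
In $V^*[G_\beta]$ let $\bR(\alpha,\beta)=\mathbb C*(\dot\bQ^5\times\dot\bQ^6)$.
\end{definition}

The proof below shows that $\bQ^6$ is well defined. Since $\bR(\alpha,\beta)$ has a dense subset of size $\beta^+$, we replace it by an equivalent separative poset, with a weakest element, whose underlying set is contained in $\beta^+$.

\begin{lemma}\label{local}
$\bR(\alpha,\beta)$ is $\beta$-c.c.\ and $\alpha^{+5}$-distributive, both in $V^*[G_\beta]$ and in $V$. If $r$ is $\bR(\alpha,\beta)$-generic over $V$, then in $V[r]$:

$(a)$ the cardinals $\alpha^{+i}$ for $i\le6$ are preserved, $\beta=\alpha^{+7}$, and $\beta^+$ is preserved,

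$(b)$ $2^{\alpha^{+i}}=\alpha^{+i+2}$ for $i\le6$,

$(c)$ $\Univ(\alpha^{+i+1})$ holds for $i\le6$.
\end{lemma}

\begin{proof}
Let $\nu=\alpha^{+6}$ and $r=K*(K_5\times K_6)$. Let $J$ be the generic for $\bS_\alpha$, and let $G'$ be the generic for the stages strictly between $\alpha$ and $\beta$. Put
\[
W_0=V^*[G_\alpha],\quad W_1=W_0[K],\quad W_2=W_1[J],\quad W_3=W_2[K_5].
\]

In $W_1$ we have $\beta=\nu^+$, and $GCH$ holds from $\alpha$ on. As $W_1$ and $W_0$ have the same sequences of length $<\nu$, the five factors of $\bS_\alpha$ keep their properties in $W_1$. So Lemma \ref{prod} applies to $\bS_\alpha\times\bQ^5$ over $W_1$. Thus $W_3$ has the cardinals of $W_1$ and satisfies $(b)$ and $(c)$ for $i\le5$. Also $\bQ^5$ is $\nu$-c.c.\ in $W_2$, and $\nu^{<\nu}=\nu$ in $W_2$ by a count of names.

By Easton's lemma $W_2$ has the same sequences of length $<\nu$ as $W_0[J]$. So the forcing which adds $G'$ is $\nu$-closed in $W_2$. By a $\Delta$-system argument $\mathbb C$ is $\beta$-c.c.\ in $V^*[G_\beta]$. Hence $W_2[G']=V^*[G_\beta][K]$ satisfies $\nu^{<\nu}=\nu$, $\nu^+=\beta$ and $2^\beta=\beta^+$, as required for $\bQ^6$. The model $W_4=W_2[G'][K_6]$ is an extension of $W_2$ by a $\nu$-closed, $\beta$-c.c.\ forcing. It follows that $\bQ^5$ is $\nu$-c.c.\ in $W_4$, and that $\bR(\alpha,\beta)$ is $\beta$-c.c.\ in $V^*[G_\beta]$.

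We check $(a)$--$(c)$ in $V^*[G_\beta][r]=W_4[K_5]$. By Easton's lemma this model has the same sequences of length $<\nu$ as $W_3$. Together with the chain condition, this gives $(a)$, $(b)$ for $i\le5$, and $(c)$ for $i\le4$. Lemma \ref{sat}, applied to $W_2\subseteq W_4$ and $\bQ^5$, gives $\Univ(\nu)$. In $W_4$ we have $2^\nu=\beta^+$, $\Univ(\beta)$ and $\beta^{<\nu}=\beta$, and $\bQ^5$ is $\nu$-c.c.\ of size $\beta$. So $2^\nu=\beta^+$ persists, and so does $\Univ(\beta)$, by Lemma \ref{small}.

A sequence of ordinals of length $\alpha^{+4}$ in $W_4[K_5]$ lies in $W_3$. In $W_1$ the poset $\bS_\alpha$ is $\alpha^{+5}$-c.c.\ and $\bQ^5$ is $\alpha^{+5}$-closed. So the sequence lies in $W_2$, and hence in $W_0[J]$. This proves distributivity in $V^*[G_\beta]$.

Finally, $V$ is an extension of $V^*[G_\beta]$ by a $\beta$-closed forcing. So $\bR(\alpha,\beta)$ is $\beta$-c.c.\ in $V$, and $V[r]$ has the same sequences of length $<\beta$ as $V^*[G_\beta][r]$. This yields everything except $\Univ(\beta)$. For that, apply Lemma \ref{sat} to $V^*[G_\beta]\subseteq V$ and $\bR(\alpha,\beta)$. Clause $(b)$ holds because $\bQ(\beta)$ is $\beta^+$-c.c.\ and the rest of the preparation adds no further $\beta$-sequences.
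\end{proof}

\section{Finding guiding generics}

We work in $V$. A \emph{constraint on $\gamma$} is a function $F$, defined on the pairs $\alpha<\beta$ from $\cM\cap\gamma$, with $F(\alpha,\beta)\in\bR(\alpha,\beta)$. Let $U$ be a normal measure on $\gamma\in\cM$ concentrating on $\cM$. For $\alpha\in\cM\cap\gamma$ put
\[
\hat\bR(\alpha)=\prod_\beta\bR(\alpha,\beta)/U,\qquad \hat F(\alpha)=[\beta\mapsto F(\alpha,\beta)]_U.
\]
The poset $\hat\bR(\alpha)$ is $\gamma$-c.c.\ and $\alpha^{+5}$-distributive in the ultrapower. It has the same properties in $V$. Indeed the ultrapower is closed under $\gamma$-sequences, so it contains every antichain of size $\le\gamma$ and every short sequence of such antichains.

\begin{definition}
A set $\cF$ of constraints on $\gamma$ is a \emph{guiding family} for $U$ if:
\begin{enumerate}
\item[(G1)] for $F,F'\in\cF$, the conditions $\hat F(\alpha)$ and $\hat F'(\alpha)$ are compatible for $U$-almost all $\alpha$,
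\item[(G2)] if $F\in\cF$ and $\hat F(\alpha)\le\hat F'(\alpha)$ for $U$-almost all $\alpha$, then $F'\in\cF$,
\item[(G3)] given dense open sets $D_\alpha\subseteq\hat\bR(\alpha)$, there is $F\in\cF$ with $\hat F(\alpha)\in D_\alpha$ for $U$-almost all $\alpha$.
\end{enumerate}
\end{definition}

Let $g$ be the generic for the factor $\bQ=\bQ(\kappa)$ of $\bS_\kappa$, and let $V_0=V^*[G_\kappa][g]$. By Easton's lemma $V_0$ and $V$ have the same $\kappa$-sequences of ordinals.

\begin{lemma}\label{guide}
In $V$, the embedding $j$ lifts to $j:V_0\to M$, where $M$ is closed under $\theta$-sequences, in such a way that $U=\{X\subseteq\kappa:\kappa\in j(X)\}$ has a guiding family.
\end{lemma}

\begin{proof}
The model $M^*[G]$ is closed under $\theta$-sequences in $V$. The part of the image iteration between $\kappa$ and $j(\kappa)$ is $\theta^+$-closed, and has $|j(\kappa)|=\theta^+$ maximal antichains in $M^*[G]$. So in $V$ we can build a generic for it and lift to $j:V^*[G_\kappa]\to M_1$, with $M_1$ closed under $\theta$-sequences.

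For $\alpha\in\cM\cap\kappa$ let $\bR(\alpha,\kappa)=j(\bR)(\alpha,\kappa)$. These posets are separative and $\alpha^{+5}$-distributive in $M^*[G_\kappa]$, hence in $V^*[G_\kappa]$. So
\[
\bR^*=j(\langle\bR(\alpha,\kappa):\alpha\in\cM\cap\kappa\rangle)(\kappa)
\]
is separative and $\kappa^{+5}$-distributive in $M_1$.

Call $a$ an \emph{array} if, for each $\alpha\in\cM\cap\kappa$, the sequence $\langle a(\alpha,\eta):\eta<\kappa\rangle$ lists a maximal antichain of $\bR(\alpha,\kappa)$, possibly with repetitions. By the chain condition, there are $\bQ_\xi$-names $\dot a_\xi$ for arrays, for $\xi<\kappa^{++}$, such that every array in $V_0$ is $a_\xi=\dot a_\xi^g$ for some $\xi$.

\begin{claim}
There are $m^*\in j(\bQ)$ below all members of $j[g]$, and $r^*\in\bR^*$, such that for every $\xi<\kappa^{++}$
\[
m^*\Vdash r^*\le j(\dot a_\xi)\big(\kappa,j(\dot e_\xi)(\kappa)\big).
\]
\end{claim}

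\begin{proof}
The sequences $j\rest\bQ$, $j\rest\kappa^{++}$ and $\langle j(\dot a_\xi)\rangle_\xi$ belong to $M_1$, and $m_0=\bigcup j[g]$ is a condition in $j(\bQ)$. It gives no value to any $e_{j(\xi)}(\kappa)$. Force with $\bR^*$ over $M_1$ to get $H$. In $M_1[H]$ we define a descending sequence $\langle m_\xi:\xi\le\kappa^{++}\rangle$, taking unions at limits. This is possible because $H$ adds no $\kappa^{++}$-sequences.

Given $m_\xi$, consider those $r\in\bR^*$ for which there are $\eta<j(\kappa)$ and $q\le m_\xi\rest j(\xi)$ in $j(\bQ_\xi)$ with $q\Vdash j(\dot a_\xi)(\kappa,\eta)=r$. They form a predense set in $M_1$. Choose such an $r_\xi\in H$, with witnesses $\eta$ and $q$. Let $m_{\xi+1}$ be $m_\xi\cup q$ together with the atom $e_{j(\xi)}(\kappa)=\eta$. This is a condition, since the earlier steps only added atoms about $T$ and atoms with coordinates below $j(\xi)$.

The sequence $\langle m_\xi,r_\xi\rangle_\xi$ is in $M_1$. Some $r^*\in H$ forces that all the $r_\xi$ are in the generic filter, so $r^*\le r_\xi$ by separativity. Let $m^*=m_{\kappa^{++}}$.
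\end{proof}

The poset $j(\bQ)$ is $\theta^+$-closed in $V$ and has $|j(\kappa^{++})|=\theta^+$ maximal antichains in $M_1$. Build a generic containing $m^*$, and lift to $j:V_0\to M$.

Every ordinal below $\kappa^+$ has the form $j(f)(\kappa)$. So $[f]_U\mapsto j(f)(\kappa)$ is an isomorphism from $\hat\bR(\alpha)$ onto $\bR(\alpha,\kappa)$, and we identify these posets. For each constraint $F$ on $\kappa$ the function $\hat F$ is then in $V_0$. Let
\[
\cF=\{F: r^*\le j(\hat F)(\kappa)\}.
\]
Clauses (G1) and (G2) are clear. For (G3), choose a maximal antichain inside each $D_\alpha$. These antichains are listed by an array, which lies in $V_0$ and so is some $a_\xi$. Choose $F$ with $\hat F(\alpha)=a_\xi(\alpha,e_\xi(\alpha))$ for all $\alpha$. Then $\hat F(\alpha)\in D_\alpha$, and $F\in\cF$ by the claim.
\end{proof}

\section{Measure sequences}

\begin{definition}
We define \emph{points} $w$ by recursion on their \emph{cardinals} $\kappa_w$. A point of length $0$ is an uncountable $w\in\cM$, and $\kappa_w=w$. A point of length $\ell>0$ is a triple $w=(\kappa_w,\cF_w,\langle U^w_i:i<\ell\rangle)$, where $\kappa_w\in\cM$ is uncountable and $\ell<\kappa_w^{+3}$. Each $U^w_i$ is a nonprincipal $\kappa_w$-complete ultrafilter on $V_{\kappa_w}$ concentrating on points. Writing $\cU(w)=\bigcap_{i<\ell}U^w_i$, we require:
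\begin{enumerate}
\item[(M1)] $U^w_0$ concentrates on points of length $0$, and the other $U^w_i$ on points of positive length. The map $v\mapsto\kappa_v$ projects every $U^w_i$ to $U^w_0$.
\item[(M2)] Every function $h$ with $h(v)\in V_{\kappa_v}$ is constant on a set in $U^w_i$, for each $i<\ell$.
\item[(M3)] $\cF_w$ is a guiding family for $U^w_0$.
\item[(M4)] Let $0<i<\ell$. A set $X\subseteq V_{\kappa_w}$ is in $\bigcap_{k<i}U^w_k$ iff $X\cap V_{\kappa_v}\in\cU(v)$ for $U^w_i$-almost all $v$. A constraint $F$ on $\kappa_w$ is in $\cF_w$ iff $F\rest\kappa_v\in\cF_v$ for $U^w_i$-almost all $v$.
\end{enumerate}
\end{definition}

Clause (M2) has two standard consequences. First, $U^w_i$ is closed under diagonal intersections $\{v:\forall x\in V_{\kappa_v}\ v\in X_x\}$. Second, if $B_v\subseteq V_{\kappa_v}$ for each $v$, then there is $B$ with $B_v=B\cap V_{\kappa_v}$ for $U^w_i$-almost all $v$. Note also that at most $2^{2^\gamma}=\gamma^{+4}$ points have cardinal $\gamma$.

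\begin{lemma}\label{repeat}
There is a point $w^*\in M$ of positive length, with cardinal $\kappa$, such that the ultrafilter $U^*=\{X\subseteq V_\kappa:w^*\in j(X)\}$ concentrates on points and includes $\cU(w^*)$.
\end{lemma}

\begin{proof}
Let $\cF$ be given by Lemma \ref{guide}. For $i<\kappa^{+3}$ define
\[
w_0=\kappa,\qquad U_i=\{X\subseteq V_\kappa:w_i\in j(X)\},\qquad w_i=(\kappa,\cF,\langle U_k:k<i\rangle)\ \text{ for } i>0.
\]
As $M$ is closed under $\theta$-sequences, each $w_i$ is in $M$, and it is a point in $M$ iff it is a point in $V$.

We show by induction that $w_i$ is a point. For $k<i$ the ultrafilter $U_k$ concentrates on points, because $w_k$ is a point in $M$. Clauses (M1), (M2) and (M4) follow from $\kappa_{w_k}=\kappa$, $j(X)\cap V_\kappa=X$ and $j(F)\rest\kappa=F$. Clause (M3) is Lemma \ref{guide}.

The filters $\cU(w_i)$ decrease with $i$, and $2^\kappa=\kappa^{++}$. So $\cU(w_i)\subseteq U_i$ for some $i$ with $0<i<\kappa^{+3}$. Let $w^*=w_i$.
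\end{proof}

In the usual terminology $i$ is a repeat point; see \cite{Git}.

\section{Definition of the forcing notion $\bP$}

Let $\alpha\in\cM$, and let $w\ne\kappa$ be a point with $\kappa_w>\alpha$. We compare points by their cardinals.

\begin{definition}
A condition in $\bP^\alpha_w$ is a triple $p=(s,A,F)$ such that:
\begin{enumerate}
\item $s$, the \emph{stem}, is a finite set of points with distinct cardinals in $(\alpha,\kappa_w]$, and $w\in s$,
\item $A$ is a set of points with cardinals in $(\alpha,\kappa_w)\setminus\{\kappa_v:v\in s\}$, and for each $a\in A$ the first member of $s$ above $a$ has positive length,
\item $F$ is a constraint on $\kappa$,
\item if $v\in s$ has positive length, then $A\cap V_{\kappa_v}\in\cU(v)$ and $F\rest\kappa_v\in\cF_v$.
\end{enumerate}
A pair $\gamma<\beta$ is \emph{live} for $p$ if $\gamma\in\{\alpha\}\cup\{\kappa_a:a\in s\cup A\}$, $\beta$ is a point of length $0$ in $s\cup A$, and no member of $s$ lies strictly between them. We let $(s',A',F')\le(s,A,F)$ iff
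\[
s\subseteq s'\subseteq s\cup A,\qquad A'\subseteq A,\qquad F'(\gamma,\beta)\le F(\gamma,\beta)
\]
for all pairs which are live for $(s',A',F')$. The extension is \emph{direct} if $s'=s$. Finally, $\bP=\bP^\omega_{w^*}$.
\end{definition}

We identify conditions which differ only at pairs that are not live, and we may leave $F$ unspecified there. By (G2) this does not affect clause (4). We use three simple facts throughout.

\emph{Factorization.} If $\alpha<\kappa_v<\kappa_w$, the conditions with $v$ in the stem form an open set isomorphic to $\bP^\alpha_v\times\bP^{\kappa_v}_w$. We write them as $q\cat t$.

\emph{Length zero.} If $w$ has length $0$, then $\bP^\alpha_w$ is the disjoint sum of $\bR(\alpha,\kappa_w)$ and the posets $\bP^\alpha_v\times\bR(\kappa_v,\kappa_w)$. In particular it has size $\le\kappa_w^+$.

\emph{Insertion.} If $v\in s$ has positive length, then $\cU(v)$-almost every $a$ can be added to the stem. It suffices that $a\in A$ and, when $a$ has positive length, that $A\cap V_{\kappa_a}\in\cU(a)$ and $F\rest\kappa_a\in\cF_a$. This holds almost everywhere by (M4). We then delete from $A$ the points which violate clause (2).

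Now let $w$ have positive length. A \emph{top} is a pair $(A,F)$ with $A\in\cU(w)$ and $F\in\cF_w$. For $\gamma\in\cM\cap\kappa_w$ let
\[
(A,F)^\gamma=(\{w\},\{a\in A:\kappa_a>\gamma\},F)\in\bP^\gamma_w,
\]
and let $\bT^\gamma$ be the set of these conditions. The \emph{row} of $(A,F)^\gamma$ is $\hat F(\gamma)\in\hat\bR(\gamma)$, computed with $U^w_0$. By (G2), changing $F(\gamma,\cdot)$ for one $\gamma$ does not affect membership in $\cF_w$.

Each condition of $\bP^\alpha_w$ has the form $q\cat t$ with $t\in\bT^{\kappa_q}$. Here the \emph{lower part} $q$ is either empty, with $\kappa_q=\alpha$, or a member of some $\bP^\alpha_v$, with $\kappa_q=\kappa_v$. At most $\gamma^{+4}$ lower parts have $\kappa_q=\gamma$, and they belong to $V_{\kappa_a}$ for every point $a$ above $\gamma$.

\begin{lemma}\label{diag}
$(a)$ Given tops $(A_x,F_x)$ for $x\in V_{\kappa_w}$, there is a top $(A,F)$, called a \emph{diagonal}, such that $a\in A_x$ and $(A,F)^{\kappa_a}\le(A_x,F_x)^{\kappa_a}$ whenever $a\in A$ and $x\in V_{\kappa_a}$.

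$(b)$ Fewer than $\kappa_w$ members of $\bT^\gamma$ have a common extension in $\bT^\gamma$ if their rows have a common extension.

$(c)$ Given $t\in\bT^\gamma$ and a top $(A,F)$, there is $(A',F')^\gamma\le t$ with $A'\subseteq A$ and $(A',F')^{\kappa_a}\le(A,F)^{\kappa_a}$ for all $a\in A'$.

$(d)$ $\bT^\gamma$ is $\gamma^{+5}$-distributive.

$(e)$ Given dense open sets $\cO_\gamma\subseteq\bT^\gamma$, there is a top $(A,F)$ with $(A,F)^{\kappa_a}\in\cO_{\kappa_a}$ for all $a\in A$.
\end{lemma}

\begin{proof}
$(a)$ Let $D_\gamma$ be the set of $r\in\hat\bR(\gamma)$ which, for each $x\in V_\gamma$, are below or incompatible with $\hat F_x(\gamma)$. It is dense open by distributivity. Let $F$ be given by (G3). By (G1) and normality, for almost all $\gamma$ we have $\hat F(\gamma)\le\hat F_x(\gamma)$ for all $x\in V_\gamma$. By normality again, there is $Y\in U^w_0$ such that $F(\gamma,\beta)\le F_x(\gamma,\beta)$ whenever $\gamma<\beta$ are in $Y$ and $x\in V_\gamma$. Let $A$ be the set of $a$ in the diagonal intersection of the $A_x$ with $\kappa_a\in Y$.

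$(b)$ Index the conditions by a bounded set of ordinals, take a diagonal $(A,F)$, and discard the points of $A$ up to the bound. Replace $F(\gamma,\cdot)$ by a function representing a common extension of the rows. Then discard the points $\beta$ of length $0$ at which this function is not below all the given ones.

$(c)$ Change $F(\gamma,\cdot)$ to represent the row of $t$, and apply $(b)$.

$(d)$ The rows of the members of a dense open subset of $\bT^\gamma$ form a dense open subset of $\hat\bR(\gamma)$. So, given $t$ and $\gamma^{+4}$ dense open sets, some $r$ below the row of $t$ is the row of a member of each of them. Apply $(b)$ to $t$ and these members.

$(e)$ By (G3) there are $F'\in\cF_w$ and $Y\in U^w_0$ such that, for $\gamma\in Y$, $\hat F'(\gamma)$ is the row of some $(A_\gamma,F_\gamma)^\gamma\in\cO_\gamma$. Shrink $A_\gamma$ so that $F_\gamma(\gamma,\beta)=F'(\gamma,\beta)$ for its points $\beta$ of length $0$. Take a diagonal of the tops $(A_\gamma,F_\gamma)$, with index $\gamma$, and of the top $(\{a:\kappa_a\in Y\},F')$, with index $0$.
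\end{proof}

\begin{corollary}\label{cc}
If $w$ has positive length, then $\bP^\alpha_w$ is $\kappa_w^+$-c.c.\ and has size $\le\kappa_w^{++}$.
\end{corollary}

\begin{proof}
There are $\kappa_w$ lower parts and each $\hat\bR(\gamma)$ is $\kappa_w$-c.c. Apply Lemma \ref{diag}$(b)$.
\end{proof}

\begin{lemma}\label{prikry1}
Let $p\in\bP^\alpha_w$ have stem $\{w\}$, and let $\Psi$ be a set of at most $\alpha^{+4}$ statements of the forcing language. Then some direct extension of $p$ decides every member of $\Psi$.
\end{lemma}

\begin{proof}
If $w$ has length $0$, this is the distributivity of $\bR(\alpha,\kappa_w)$. So suppose that $w$ has positive length, write $U_i$ for $U^w_i$, and close $\Psi$ under negation.

For $\gamma\ge\alpha$, let $\cO_\gamma$ be the set of $t\in\bT^\gamma$ such that, for every lower part $q$ with $\kappa_q=\gamma$ and every $\psi\in\Psi$, either $q\cat t\Vdash\psi$ or no $t'\le t$ in $\bT^\gamma$ has $q\cat t'\Vdash\psi$. This set is dense open by Lemma \ref{diag}$(d)$. By parts $(e)$ and $(c)$ of that lemma, there is $p^*=(A^*,F^*)^\alpha\le p$ in $\cO_\alpha$ such that $(A^*,F^*)^{\kappa_a}\in\cO_{\kappa_a}$ for all $a\in A^*$.

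Write $q^*$ for $q\cat(A^*,F^*)^{\kappa_q}$, and say that $q$ \emph{fits} if $q^*\le p^*$. The lower part of any extension of $p^*$ fits, and we have:
\begin{equation}\label{normal}
\text{if $q$ fits, $q\cat t\le q^*$ with $t\in\bT^{\kappa_q}$, and $q\cat t\Vdash\psi$, then $q^*\Vdash\psi$.}
\end{equation}
For fitting $q$, let $X(q,\psi)$ be the set of $v\in A^*$ for which there is $x_v\in\bP^{\kappa_q}_v$ with stem $\{v\}$ such that $q\cat x_v$ fits and $(q\cat x_v)^*\Vdash\psi$.

\begin{claim}
If $X=X(q,\psi)$ belongs to some $U_i$, then $q^*\Vdash\psi$.
\end{claim}

\begin{proof}
By \eqref{normal} it suffices to find $t\le(A^*,F^*)^{\kappa_q}$ in $\bT^{\kappa_q}$ such that every extension of $q\cat t$ is compatible with $(q\cat x_v)^*$ for some $v\in X$.

Suppose $i=0$. For $\beta\in X$ of length $0$, the condition $x_\beta$ is an element $r_\beta\le F^*(\kappa_q,\beta)$ of $\bR(\kappa_q,\beta)$. Obtain $t$ by discarding the points of length $0$ outside $X$ and replacing $F^*(\kappa_q,\beta)$ by $r_\beta$. By insertion, any extension of $q\cat t$ can be extended so that the first stem point $\beta$ above $\kappa_q$ has length $0$. It is then below $(q\cat x_\beta)^*$.

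Suppose $i>0$, and write $x_v=(\{v\},B_v,F_v)$ with $F_v\in\cF_v$. There are $B$, a constraint $F$ on $\kappa_w$, and $X'\subseteq X$ in $U_i$ such that $B_v=B\cap V_{\kappa_v}$ and $F_v=F\rest\kappa_v$ for $v\in X'$. By (M4), $F\in\cF_w$ and $B\in U_k$ for all $k<i$. Let
\begin{align*}
B'&=\{a\in B: a\text{ has length $0$ or }B\cap V_{\kappa_a}\in\cU(a)\},\\
Z&=\{a: a\text{ has positive length and }V_{\kappa_a}\setminus X'\notin\cU(a)\}.
\end{align*}
By (M4), $B'\in U_k$ for $k<i$, and $Z\in U_k$ for $k>i$. So by (M1) the set
\[
A=\{a\in A^*\cap(B'\cup X'\cup Z):\kappa_a\in B\}
\]
is in $\cU(w)$. Let $t=(A,F)^{\kappa_q}$. A pair which is live for $t$ is live for $x_v$, for all large $v\in X'$. Hence $t\le(A^*,F^*)^{\kappa_q}$.

Let $p'\le q\cat t$, and let $a$ be the first point of its stem above $\kappa_q$ which is not in $B'$. Then $a\in X'\cup Z\cup\{w\}$. If $a\in X'$, put $v=a$. Otherwise $X'\cap V_{\kappa_a}$ belongs to one of the measures of $a$, so we can insert some $v\in X'$ between $a$ and the preceding stem point. In both cases, all stem points strictly between $\kappa_q$ and $v$ are in $B'$. We may therefore discard the points between $\kappa_q$ and $v$ which are not in $B$ and still have a condition. This condition is below $(q\cat x_v)^*$.
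\end{proof}

Let $A^{**}$ be the set of $a\in A^*$ such that $a\notin X(q,\psi)$ whenever $q\in V_{\kappa_a}$ fits, $\psi\in\Psi$ and $q^*\nVdash\psi$. By the claim, $A^{**}\in\cU(w)$.

Given a member of $\Psi$, choose $q\cat t\le(A^{**},F^*)^\alpha$ deciding it, and say that it forces $\psi$. By \eqref{normal}, $q^*\Vdash\psi$. If $q$ is nonempty, write $q=q_0\cat x$, where $x$ has stem $\{v\}$. Then $v\in A^{**}\cap X(q_0,\psi)$, so $q_0^*\Vdash\psi$. Repeating this finitely many times, we get $p^*\Vdash\psi$.
\end{proof}

\begin{corollary}\label{reduce}
Let $\alpha<\kappa_v<\kappa_w$, and let $\Psi$ be a set of at most $\kappa_v^{+4}$ statements of the language of $\bP^\alpha_w$. Every $t\in\bP^{\kappa_v}_w$ with stem $\{w\}$ has a direct extension $t'$ with this property: if $\psi\in\Psi$, $q\in\bP^\alpha_v$, and $q\cat t''\Vdash\psi$ for some $t''\le t'$, then $q\cat t'\Vdash\psi$.
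\end{corollary}

\begin{proof}
Use Lemma \ref{prikry1} to decide, for all $q$ and $\psi$, the statement ``some $t''$ in the generic filter satisfies $q\cat t''\Vdash\psi$''.
\end{proof}

\begin{theorem}\label{prikry}
Lemma \ref{prikry1} holds for every $p\in\bP^\alpha_w$. In particular $\bP^\alpha_w$ adds no subsets of $\alpha^{+4}$.
\end{theorem}

\begin{proof}
We use induction on the size of the stem. Let $\Psi$ be closed under negation, let $v$ be the last stem point below $w$, and write $p=q\cat t$. Take $t'$ as in Corollary \ref{reduce}. By induction, some direct extension $q'$ of $q$ decides, for every $\psi\in\Psi$, the statement ``some $q''$ in the generic filter satisfies $q''\cat t'\Vdash\psi$''. Then $q'\cat t'$ decides every $\psi\in\Psi$.
\end{proof}

\begin{theorem}\label{regular}
$\bP$ preserves the regularity of $\kappa$.
\end{theorem}

\begin{proof}
Let $p\in\bP$, and let $\dot h$ name a function from some $\delta<\kappa$ into $\kappa$. For $\xi<\delta$ choose a maximal antichain $\mathcal A_\xi$ deciding $\dot h(\xi)$. By Corollary \ref{cc} we can list $p$ and the members of these antichains as $p_\eta=(s_\eta,A_\eta,F_\eta)$, for $\eta<\kappa$, with $p_0=p$. Let $(A,F)$ be a diagonal of the tops $(A_\eta,F_\eta)$.

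For a point $v$ of positive length, let $p^v_\eta$ be obtained from $p_\eta$ by replacing $w^*$ with $v$ and $A_\eta$ with $A_\eta\cap V_{\kappa_v}$. Let $X$ be the set of $v$ such that:
\begin{itemize}
\item $p^v_\eta\in\bP^\omega_v$ for all $\eta<\kappa_v$,
\item for each $\xi<\delta$, the set $\{p^v_\eta:\eta<\kappa_v,\ p_\eta\in\mathcal A_\xi\}$ is predense in $\bP^\omega_v$.
\end{itemize}
The set $X$ is defined in $V_0$ from subsets of $V_\kappa$. In $M$, the corresponding conditions for $v=w^*$ are the $p_\eta$ themselves, and $\bP^\omega_{w^*}$ is $\bP$. So $w^*\in j(X)$. By Lemma \ref{repeat} there is $v\in X\cap A$.

We have $p^v_\eta\cat(A,F)^{\kappa_v}\le p_\eta$ for all $\eta<\kappa_v$. So $p^v_0\cat(A,F)^{\kappa_v}$ extends $p$, and it forces that every value of $\dot h$ is decided by some $p_\eta$ with $\eta<\kappa_v$. Thus it forces that $\dot h$ is bounded.
\end{proof}

Let $w$ have positive length and let $H$ be $\bP^\omega_w$-generic. The \emph{generic points} are the points other than $w$ in the stems of members of $H$. Let $C$ be the set of their cardinals. By insertion, $C$ is unbounded in $\kappa_w$, and also in $\kappa_v$ for each generic point $v$ of positive length. A generic point of length $0$ has an immediate predecessor in $C\cup\{\omega\}$, by clause (2). The set $C$ is closed: if $\gamma<\kappa_w$ is not the cardinal of a stem point, we can discard all points above the previous stem point and up to $\gamma$. For a generic point $v$, we write $H\rest v$ for the induced generic filter on $\bP^\omega_v$.

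\section{Transferring universality through Radin forcing}

The poset $\bP^\omega_w$ has size $\kappa_w^{++}$, so Lemma \ref{small} says nothing about $\kappa_w^+$. This case needs a separate argument.

\begin{theorem}\label{transfer}
Let $w$ be a point of positive length, $\gamma=\kappa_w$ and $\mu=\gamma^+$. If $\Univ(\mu)$ holds in $V$, then $\bP^\omega_w$ forces $\Univ(\mu,\omega)$.
\end{theorem}

\begin{proof}
In this proof $\beta$ ranges over the points of length $0$ below $\gamma$. For $\zeta<\beta$, let $\bP_\beta(\zeta)$ be the open set of conditions in $\bP^\omega_\beta$ whose stem points other than $\beta$ have cardinals $\le\zeta$. It is the sum of fewer than $\beta$ posets, each of which is $\beta$-c.c.\ and of size $\le\beta^+$. So the set $N_{\beta,\zeta}$ of nice $\bP_\beta(\zeta)$-names for natural numbers has size $\le\beta^+$.

Let $\Sigma_\zeta$ contain one function from each class of $\prod_\beta N_{\beta,\zeta}/U^w_0$. Since $U^w_0$ is normal, $|\Sigma_\zeta|\le\mu$. Let
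\[
\Sigma=\{(\zeta,\sigma):\zeta<\gamma,\ \sigma\in\Sigma_\zeta\},
\]
and let $T\in V$ be universal for colorings of $\mu$ with values in $\Sigma$.

Let $H$ be generic. For $\zeta<\gamma$, let $\beta(\zeta)$ be the least member of $C$ above $\zeta$. It is a generic point of length $0$, and $H\rest\beta(\zeta)$ is generic for $\bP_{\beta(\zeta)}(\zeta)$. So each $(\zeta,\sigma)\in\Sigma$ has a \emph{value}, namely the natural number obtained by evaluating $\sigma(\beta(\zeta))$ by $H\rest\beta(\zeta)$. Let $T^H(u)$ be the value of $T(u)$. We show that $T^H$ is universal.

Let $\dot c$ name a coloring of $\mu$ with values in $\omega$. We first work in $V$, with a fixed nonempty finite $u\subseteq\mu$. By Corollary \ref{reduce}, for each $\beta$ there is a dense open set of $t\in\bT^\beta$ such that $q\cat t$ decides $\dot c(u)$ for densely many $q\in\bP^\omega_\beta$. By Lemma \ref{diag}$(e)$ there is a top $(A_u,F_u)$ such that $(A_u,F_u)^\beta$ is in this set for every $\beta\in A_u$.

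Hence for $\zeta<\beta\in A_u$ there is $\tau_{u,\beta,\zeta}\in N_{\beta,\zeta}$ such that $q\cat(A_u,F_u)^\beta$ forces $\dot c(u)=\tau_{u,\beta,\zeta}$, for every $q\in\bP_\beta(\zeta)$. Let $\sigma_{u,\zeta}\in\Sigma_\zeta$ represent the function $\beta\mapsto\tau_{u,\beta,\zeta}$. Shrinking $A_u$ by a diagonal intersection, we may assume that
\[
\sigma_{u,\zeta}(\beta)=\tau_{u,\beta,\zeta}\quad\text{whenever }\zeta<\beta\in A_u.
\]

For $\nu<\mu$ there are at most $\gamma$ sets $u$ with $\max u=\nu$. Give them distinct indices $\iota(u)<\gamma$, and let $(A^\nu,F^\nu)$ be a diagonal of their tops.

Now work in $V[H]$. By Lemma \ref{diag}$(c)$ and genericity, for each $\nu<\mu$ there is $\eta_\nu<\gamma$ such that every generic point $\beta>\eta_\nu$ of length $0$ is in $A^\nu$, and $(A^\nu,F^\nu)^\beta$ is in the filter induced by $H$ on $\bP^\beta_w$. Let $\max u=\nu$ and $\zeta=\max(\eta_\nu,\iota(u))$, and put $\beta=\beta(\zeta)$. Then $\beta\in A_u$, and $(A_u,F_u)^\beta$ is in that filter. Therefore
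\begin{equation}\label{decode}
c(u)\text{ is the value of }(\zeta,\sigma_{u,\zeta}),\quad\text{where }\zeta=\max(\eta_{\max u},\iota(u)).
\end{equation}

The sequence $\langle\eta_\nu\rangle_\nu$ need not be in $V$, so we allow for all its possible entries. Order $\mu\times\gamma$ lexicographically, in type $\mu$, and define a coloring $d\in V$ of this set as follows. Suppose that $x\subseteq\mu\times\gamma$ is finite and nonempty, its first coordinates are distinct and form the set $u$, and its largest element is $(\nu,\eta)$. Then let
\[
d(x)=(\zeta,\sigma_{u,\zeta}),\quad\text{where }\zeta=\max(\eta,\iota(u)).
\]
Define $d$ arbitrarily on the other sets. Let $f\in V$ embed $d$ into $T$. By \eqref{decode}, the map $\nu\mapsto f(\nu,\eta_\nu)$ embeds $c$ into $T^H$.
\end{proof}

\section{Finishing the proof}

We can now prove Theorem \ref{main}. Let $H$ be $\bP$-generic over $V$ and let $C\subseteq\kappa$ be the club which it adds. Fix $\alpha\in C\cup\{\omega\}$, and let $\beta$ be the next member of $C$.

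The filter $H\rest\beta$ is a product $H_0\times r$. Here $r$ is generic for $\bR(\alpha,\beta)$. If $\alpha=\omega$, then $H_0$ is trivial. Otherwise $H_0=H\rest v$, where $v$ is the generic point with cardinal $\alpha$. By Theorem \ref{prikry}, $\bP^\beta_{w^*}$ adds no subsets of $\beta^+$, and hence no new nice $\bP^\omega_\beta$-names for such subsets. So $V[H]$ and $V[r][H_0]$ have the same subsets of $\beta^+$.

Suppose $\alpha>\omega$. If $v$ has positive length, then $H_0$ is generic for an $\alpha^+$-c.c.\ poset of size $\le\alpha^{++}$. If $v$ has length $0$, then $H_0$ is generic for the product of some $\bR(\alpha',\alpha)$ with a poset of size $<\alpha$. This product is $\alpha$-c.c.\ and has size $\le\alpha^+$. Since $r$ adds no $\alpha^{+4}$-sequences, these chain conditions hold in $V[r]$ as well.

\medskip

$(a)$ \emph{Cardinals and the power function.} By Lemma \ref{local} and the preceding paragraph, the cardinals of $V[H]$ in $(\alpha,\beta^+]$ are
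\[
\alpha^+,\dots,\alpha^{+6},\ \beta,\ \beta^+.
\]
As this holds for every $\alpha$, all members of $C$ are cardinals. Counting names over $V[r]$ gives $2^{\alpha^{+i}}=\alpha^{+i+2}$ for $i\le6$. Since $C$ is a club, every infinite cardinal below $\kappa$ is $\alpha^{+i}$ for some $\alpha\in C\cup\{\omega\}$ and $i\le6$. So $2^\lambda=\lambda^{++}$ for all infinite $\lambda<\kappa$. By Theorem \ref{regular}, $\kappa$ is inaccessible in $V[H]$, and $V_\kappa^{V[H]}$ is a model of $ZFC$.

\medskip

$(b)$ \emph{Universality at successor cardinals.} Let $\mu=\alpha^{+i}$ with $1\le i\le7$. By Lemma \ref{local}, $\Univ(\mu)$ holds in $V[r]$. By Lemma \ref{struct} it is enough to obtain $\Univ(\mu,\omega)$ in $V[r][H_0]$. If $\alpha=\omega$ there is nothing more to prove. Otherwise there are three cases.
\begin{enumerate}
\item $i\ge2$. Then $\mu^\alpha=\mu$ in $V[r]$, and Lemma \ref{small} applies with $\nu=\alpha^+$.
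\item $i=1$ and $v$ has length $0$. Then $\alpha$ is inaccessible in $V[r]$, so $\mu^{<\alpha}=\mu$, and Lemma \ref{small} applies with $\nu=\alpha$.
\item $i=1$ and $v$ has positive length. Since $r$ adds no subsets of $\alpha^{++}$, $\Univ(\mu)$ holds in $V$, and the models $V[H_0]$ and $V[r][H_0]$ have the same subsets of $\mu$. Theorem \ref{transfer} now applies.
\end{enumerate}

\medskip

$(c)$ \emph{Universality at the remaining cardinals.} Consider the Fra\"iss\'e limit of the finite graphs, or of the finite $L$-structures. It is universal in $\aleph_0$, and every infinite graph, respectively $L$-structure, embeds into a model of its theory of the same size. By $(a)$, each uncountable limit cardinal $\lambda<\kappa$ satisfies $2^{<\lambda}=\lambda$. For such $\lambda$, a complete countable theory with infinite models has a special model of size $\lambda$, and this model elementarily embeds all models of the theory of size $\le\lambda$ (\cite[Section 5.1]{CK}).

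\medskip

This proves Theorem \ref{main}. \qed

\medskip

\emph{Open questions.} Can there be a universal graph in every infinite cardinality when $2^\lambda=\lambda^{+3}$ for all $\lambda$? Can a model as in Theorem \ref{main} be a cofinality-preserving extension of a single model of $GCH$, like the model of \cite{FG}?

\end{document}
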